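\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rmrk}[thm]{Remark}

\DeclareMathOperator{\en}{End}
\DeclareMathOperator{\perep}{PERep}
\DeclareMathOperator{\rep}{Rep}
\DeclareMathOperator{\res}{Res}
\DeclareMathOperator{\zhu}{Zhu}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ga}{\gamma}
\newcommand{\G}{\Gamma}
\newcommand{\Gb}{\overline{\Gamma}}
\newcommand{\D}{\Delta}
\newcommand{\eps}{\epsilon}
\newcommand{\vac}{\left|0\right>}

\title{A short proof of the higher level twisted Zhu correspondence}
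\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $V$ be a vertex superalgebra graded by $\G/\Z$, whose conformal weights are arbitrary real numbers. We give a short, self-contained proof of van Ekeren's theorem that modules over the twisted level $P$ Zhu algebra of $V$ are equivalent to $P$-irreducible twisted positive energy $V$-modules. All real levels $P \geq 0$ are treated together. The one substantial step is to expand at $z=0$ a function which $V$ presents as a series at $z=1$. Associativity of the Zhu algebra and the existence of induced modules both follow from this step, and no combinatorial identity is needed. We also prove the accompanying criterion for rationality. An example shows that the criterion needs a further condition; we determine this condition and show that it holds when $V$ is simple.
\end{abstract}

\section{Introduction} \label{intro}

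The algebra introduced by Zhu \cite{Zhu} describes the action of a vertex operator algebra $V$ on the lowest graded piece of a positive energy module. Dong, Li and Mason found analogs for the higher graded pieces \cite{DLM} and for twisted modules \cite{DLM2}, \cite{DLM3}. De Sole and Kac \cite{DK} allowed real conformal weights at level $0$.

These theories were unified by van Ekeren \cite{vE}, who constructed an algebra $\zhu_{P, \G}(V)$ for each $P \in \R_+$. His main theorem says that $M \mapsto M_P$ is an equivalence from the $P$-irreducible twisted positive energy $V$-modules to the $\zhu_{P, \G}(V)$-modules. The proof has two long parts. First the algebra is shown to be well defined and associative, by means of deformed Borcherds and skew-symmetry identities. Then induction is shown not to collapse the inducing module. This uses a PBW basis, a bilinear form, three lemmas of \cite{DK} and an appendix of binomial identities. A second appendix deals with $P \notin \Z$.

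Portions of the theory have been simplified since. A short proof of associativity appears in \cite{vEH}. The identification of higher Zhu algebras with subquotients of an enveloping algebra \cite{He} has a concise proof \cite{Xu}, which takes associativity and the existence of induced modules as input. Induced modules can also be built from correlation functions, as in \cite{Zhu}, \cite{Ne}, \cite{NT}; see \cite{GZ} for a general geometric setting.

The approach closest to ours is Li's regular representation \cite{Lireg}. This is a module inside the full dual space $V^*$, which Li used to induce from Zhu algebras \cite{LiA}, \cite{LiAn}. Li and Sun \cite{LS} extended it to twisting by automorphisms of finite order. With this extension, Y.~Zhu \cite{YZ} and Xu and Han \cite{XH} determined the relations of the bimodules of Dong and Jiang.

In this paper we obtain both parts of van Ekeren's proof from a single statement. The Zhu algebra is a quotient $V_\G / J_P$ by an explicit subspace, and we show that
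\begin{center}
\emph{$J_P$ consists exactly of the elements whose zero modes kill $M_P$ for every $M$.}
\end{center}
Associativity is then inherited from the composition of operators (compare \cite{BN}), and induction is a tensor product.

The module $D \subseteq V^*$ with which we prove this statement is a version of one half of the regular representation. The idea of evaluating a mode on the vacuum in order to detect relations is that of \cite{XH}. There are three differences from those papers.
\begin{itemize}
\item We define $D$ from $Y$ itself, rather than from the contragredient fields. The operator $L_1$ and the changes of coordinate disappear, and $V$ needs no Virasoro element and no restriction on its weights.
\item The module axioms for $D$ are read off from two expansions of one function of two variables. This replaces the delta function calculation of \cite[Section 3]{LS}.
\item No property of the Zhu algebra is assumed or computed beforehand.
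\end{itemize}
The proofs of our theorems use only the axioms of a vertex algebra and their first consequences \cite{Kac}.

Two supplementary assertions of \cite{vE} fail in the generality in which they are stated, and we prove sharp forms of both. One is the description of the modules with $M_0 \neq 0$ (Theorem \ref{main}(d) and Example \ref{dense}). The other is the deduction of rationality from semisimplicity of the Zhu algebras (Theorem \ref{rational} and Example \ref{squarezero}).

\subsection{Outline of the paper}

After fixing notation we recall, in section \ref{zero}, how zero modes multiply. Section \ref{dual} constructs the module $D$ and is the core of the paper. In sections \ref{assoc} and \ref{maps} we deduce that the Zhu algebras are associative and unital and that they map onto one another. The correspondence is proved in section \ref{props}, and rationality is treated in section \ref{ratsec}.

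\subsection{Definitions and notation} \label{prelim}

Our setting is that of \cite{vE}. All spaces, subspaces and modules are super. We write $p(a, b) = -1$ if $a$ and $b$ are both odd, and $p(a,b) = 1$ otherwise. The class of $\alpha \in \R$ modulo $\Z$ is $[\alpha]$, and $\partial^{(j)} = \partial^j / j!$. The symbol $i_{z,w}$ means expansion in the domain $|z| > |w|$.

Let $\Z \subseteq \G \subseteq \R$ be a subgroup, and let $V$ be a $\G/\Z$-graded vertex algebra. Let $H$ be an energy operator, that is, an even diagonalizable operator with real eigenvalues which preserves the grading and satisfies $[H, Y(a,z)] = z\partial_z Y(a,z) + Y(Ha,z)$. The translation operator $Ta = a_{(-2)}\vac$ raises eigenvalues of $H$ by $1$, and $Y(a, z)\vac = e^{zT}a$.

An element $a \in V$ is \emph{homogeneous} if it has a definite parity, a degree $[\ga_a] \in \G/\Z$ and an $H$-eigenvalue $\D_a$. Formulas written for such elements are extended linearly. The class $[\eps_a] = [\ga_a] - [\D_a]$ is additive under all the products $a_{(n)}b$. Let $V\langle m \rangle$ be the span of the homogeneous $a$ with $m \in [\eps_a]$, and put $V_\G = V\langle 0 \rangle$. The $m \in \R$ with $V\langle m \rangle \neq 0$ generate a subgroup $\Gb$ containing $\Z$.

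A \emph{twisted module} is a space $M$ with fields $Y^M(a, z) = \sum_{n \in [\ga_a]} a_{(n)} z^{-n-1}$, linear in $a$ and of the same parity as $a$, such that $Y^M(a,z)v \in z^{-\ga_a}M((z))$ for $v \in M$ and $Y^M(\vac, z) = I_M$. The fields must satisfy the Borcherds identity
\begin{align} \label{bor}
\begin{split}
\res_z z^m \big[ Y^M(a,z) Y^M(b,w) \, i_{z,w} &- p(a,b) Y^M(b,w) Y^M(a,z) \, i_{w,z} \big] (z-w)^n \\
&= \sum_{j \geq 0} \binom{m}{j} w^{m-j} \, Y^M(a_{(n+j)}b, w)
\end{split}
\end{align}
for $m \in [\ga_a]$ and $n \in \Z$. In $V$ itself this identity holds for $m, n \in \Z$. In terms of the modes $a_m = a_{(m + \D_a - 1)}$ it reads
\begin{align} \label{conbor}
\begin{split}
& \sum_{j \geq 0} \binom{m+\D_a-1}{j} (a_{(n+j)}b)_{m+k} \\
& \qquad = \sum_{j \geq 0} (-1)^j\binom{n}{j} \left[ a_{m+n-j} b_{k+j-n} - p(a, b) (-1)^n b_{k-j} a_{m+j} \right],
\end{split}
\end{align}
where now $m \in [\eps_a]$ and $k \in [\eps_b]$.

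A twisted module has \emph{positive energy} if it is graded, $M = \bigoplus_{j \in \R_+} M_j$, with $a_m M_j \subseteq M_{j-m}$. Such modules form a category $\perep(V)$. Its morphisms preserve parity and degree, so a module is distinguished from its degree shifts, and its submodules are graded. The submodule generated by $N \subseteq M$ is denoted $VN$.

\subsection{Products of zero modes} \label{zero}

Fix a level $P \in \R_+$ and put $p = \lfloor P \rfloor$. For homogeneous $a$, let $P_a$ be the least element of $[\eps_a]$ greater than $P$, and let $N_a \leq -1$ be the greatest integer less than $-P-P_a$. Put $\xi_a = P_a + \D_a - 1 \in [\ga_a]$. For a Laurent polynomial $f$ define
\[
a_{[f]}b = \res_x f(x) (1+x)^{\xi_a} Y(a, x) b,
\]
and write $a_{[n]}b$ when $f = x^n$.

\begin{defn}[\cite{vE}]
Let $J_P \subseteq V_\G$ be spanned by $(T+H)V_\G$ and the elements $a_{[N_a]}b$ with $[\eps_a] + [\eps_b] = [0]$. The \emph{level $P$ Zhu algebra} is $\zhu_{P, \G}(V) = V_\G / J_P$, with the product
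\[
a *_P b = \sum_{m=0}^p \binom{-p-1}{m} a_{[-p-1-m]}b.
\]
\end{defn}

This is the definition in \cite[Appendix B]{vE}, with $\hbar = 1$ as in the representation theory of that paper. For $P \in \Z_+$ it agrees with \cite[Section 2.1]{vE}. Until Theorem \ref{algebra} we regard $V_\G/J_P$ only as a vector space.

Integration by parts gives $(Ta)_{[n]}b + (\xi_a + n + 1) a_{[n]}b = -n \, a_{[n-1]}b$. Since $N_{Ta} = N_a < 0$, descending induction on $n$ shows that
\begin{align} \label{deep}
a_{[n]}b \in J_P \qquad \text{whenever } n \leq N_a \text{ and } [\eps_a] + [\eps_b] = [0].
\end{align}

A vector $v$ of a twisted module has \emph{height at most $P$} if $a_m v = 0$ for all $a$ and all $m > P$. This is so for $v \in M_j$ when $M \in \perep(V)$ and $j \leq P$. The next lemma is the easy half of the theory. Part (a) goes back to \cite{Lithesis}, and parts (b) and (c) to \cite{DLM}, \cite{vE}.

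\begin{lemma} \label{easy}
Let $v$ have height at most $P$.
\begin{itemize}
\item[(a)] Any vector $a^1_{m_1} \cdots a^s_{m_s} v$ equals $c_l v$, where $l = \sum m_i$, for some $c \in V\langle l \rangle$. In particular it vanishes if $l > P$.
\item[(b)] $c_0 v = 0$ for $c \in J_P$.
\item[(c)] $(a *_P b)_0 v = a_0 b_0 v$ for $a, b \in V_\G$.
\end{itemize}
\end{lemma}

\begin{proof}
Apply (\ref{conbor}) to $v$ with $m = P_a$. The terms ending in $a_{m+j}v$ vanish. Taking linear combinations over $n$, we obtain for $l \in [\eps_a] + [\eps_b]$
\begin{align} \label{master}
(a_{[f]}b)_l \, v = \sum_s f_s \, a_s b_{l-s} v, \qquad \text{where} \quad z^{P_a} f(z-1) = \sum_s f_s z^s
\end{align}
is expanded in descending powers of $z$. Terms with $s < l - P$ contribute nothing.

(a) Given $m \in [\eps_a]$, expand $(1+x)^{m - P_a}$ in descending powers of $x$, and let $f$ be a sufficiently long truncation. Then $z^{P_a}f(z-1) - z^m$ has only powers $s < l-P$, so $a_m b_{l-m} v = (a_{[f]}b)_l v$. Now use induction on the number of modes.

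(b) For $f = x^{N_a}$ all powers satisfy $s \leq P_a + N_a < -P$, so $(a_{[N_a]}b)_0 v = 0$. Also $((T+H)a)_0 = 0$, because $Y^M(Ta, z) = \partial_z Y^M(a, z)$. (This is (\ref{nth}) below with $b = \vac$, $K = 0$, $j = 1$.)

(c) Here $P_a = p+1$, and $a *_P b = a_{[f]}b$ where $f$ is the expansion of $(1+x)^{-p-1}$ truncated after $x^{-2p-1}$. Hence $z^{p+1}f(z-1) - 1$ has only powers $s \leq -p-1 < -P$.
\end{proof}

\section{\texorpdfstring{The algebra $\zhu_{P, \G}(V)$}{The Zhu algebra}}

\subsection{A criterion for the Borcherds identity}

The following is well known; see \cite{Bak} for a more general version.

\begin{lemma} \label{crit}
Let $Y^M$ satisfy the conditions in the definition of a twisted module, except possibly (\ref{bor}). Let $a, b$ be homogeneous, and choose $K \in \Z_+$ with $a_{(n)}b = 0$ for $n \geq K$. Then (\ref{bor}) holds for $a$, $b$ and all $m$, $n$ if and only if
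\begin{gather}
(z-w)^K Y^M(a,z) Y^M(b,w) = p(a,b) (z-w)^K Y^M(b,w) Y^M(a,z), \label{loc} \\
Y^M(a_{(K-1-j)}b, w) = \partial_z^{(j)} \big[ (z-w)^K Y^M(a,z) Y^M(b,w) \big]_{z=w} \quad \text{for all } j \geq 0. \label{nth}
\end{gather}
\end{lemma}

\begin{proof}
The cases $n \geq K$ of (\ref{bor}) are together equivalent to (\ref{loc}). Assume (\ref{loc}), and let $E(z,w)$ be the result of applying either side to $v \in M$. The powers of both $z$ and $w$ in $E$ are bounded below, so we may set $z = w$. For $n = K-1-s$ with $s \geq 0$, the left side of (\ref{bor}) sends $v$ to
\[
\res_z z^m E \, (i_{z,w} - i_{w,z})(z-w)^{-s-1} = \partial_z^{(s)} (z^m E)\big|_{z=w} = \sum_{j=0}^s \binom{m}{j} w^{m-j} \, \partial_z^{(s-j)} E \big|_{z=w}.
\]
If (\ref{nth}) holds this is the right side of (\ref{bor}). Conversely (\ref{bor}) gives (\ref{nth}) by induction on $s$.
\end{proof}

Taking the trivial grading, we see that (\ref{loc}) and (\ref{nth}) hold in $V$ itself.

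\subsection{\texorpdfstring{A twisted module inside $V^*$}{A twisted module inside the dual}} \label{dual}

Put $x = z-1$ and $y = w-1$. A function in $z^{-\ga}\C[z^{\pm 1}, (z-1)^{-1}]$ has an expansion $\iota_{z=0}$ in $z^{-\ga}\C((z))$. It also has an expansion $\iota_{z=1}$ in $\C((x))$, in which $z^r$ becomes $(1+x)^r$. Either expansion determines the function. A function of $z$ and $w$ is expanded in one variable with coefficients that are functions of the other.

\begin{defn} \label{Ddef}
Let $D$ be the space of $\psi \in V^*$ with the following property. For each homogeneous $a$ there is a pair $(r, d) \in [\ga_a] \times \Z$ such that, for all $c \in V$,
\[
(1+x)^r \psi(Y(a,x)c) \quad \text{is a Laurent polynomial in $x$ of degree at most $d$.}
\]
Thus $\psi(Y(a,x)c) = \iota_{z=1} h$ for a unique $h \in z^{-r}\C[z, (z-1)^{-1}]$. For $\psi$ of definite parity we define
\begin{align} \label{YD}
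(Y^D(a,z)\psi)(c) = p(a, \psi) \, \iota_{z=0} h.
\end{align}
\end{defn}

The pair $(r,d)$ may be replaced by $(r+1, d+1)$ or $(r, d+1)$, and $h$ does not change. So $D$ is a subspace, it contains the even and odd parts of its elements, and (\ref{YD}) is linear in $a$, $\psi$ and $c$. Since $r$ does not depend on $c$,
\begin{align} \label{trunc}
Y^D(a,z)\psi \in z^{-r} V^*[[z]].
\end{align}

\begin{prop} \label{Dmod}
The fields $Y^D(a,z)$ make $D$ a twisted $V$-module.
\end{prop}

\begin{proof}
Clearly $Y^D(\vac, z)$ is the identity. Fix $\psi \in D$ of definite parity, homogeneous $a$ and $b$, and $c \in V$. Let $(r, d)$ and $(s, d')$ be pairs for $a$ and $b$ as in Definition \ref{Ddef}. Choose an even $K \geq 0$ with $a_{(n)}b = b_{(n)}a = 0$ for $n \geq K$.

\emph{Step 1: a function of two variables.} By (\ref{loc}) in $V$, the series
\begin{align} \label{E}
E = (x-y)^K \psi(Y(a,x)Y(b,y)c) = p(a,b) (x-y)^K \psi(Y(b,y)Y(a,x)c)
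\end{align}
lies in $\C[[x,y]][x^{-1}, y^{-1}]$. Put $g = (1+x)^r (1+y)^s E$. The first expression for $E$ shows that $g$ has degree at most $d+K$ in $x$. The second shows that it has degree at most $d'+K$ in $y$. So $g$ is a Laurent polynomial, and $E$ is the expansion at $z = w = 1$ of
\[
e(z,w) = z^{-r} w^{-s} g(z-1, w-1).
\]

\emph{Step 2: the composite $Y^D(a,z) Y^D(b,w)$.} Put $f = e/(z-w)^K$. Dividing (\ref{E}) by $(x-y)^K$ in the field $\C((y))((x))$ gives
\[
\psi(Y(b,y)Y(a,x)c) = p(a,b) \, \iota_{w=1} \iota_{z=1} f.
\]
Apply the definition of $Y^D(b,w)$ to each coefficient of a power of $x$. This yields
\begin{align} \label{half}
(Y^D(b,w)\psi)(Y(a,x)c) = p(a,b) \, p(b, \psi) \, \iota_{w=0} \iota_{z=1} f.
\end{align}
The function $x^N w^s f$ is regular at $(z,w) = (1,0)$ for large $N$, so the two expansions in (\ref{half}) commute.

For $t \in \Z_+$, let $\psi_t \in V^*$ and $f_t(z)$ be the coefficients of $w^{t-s}$ in $Y^D(b,w)\psi$ and in $\iota_{w=0}f$. Then
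\[
\psi_t(Y(a,x)c) = p(a,b) \, p(b,\psi) \, \iota_{z=1} f_t, \qquad f_t(z) = \sum_{i=0}^t z^{-r-K-i} h_i(z-1),
\]
where the $h_i$ are Laurent polynomials of degree at most $d+K$. Hence $\psi_t$ satisfies the condition of Definition \ref{Ddef} for $a$ with the pair $(r+K+t, \, d+K+t)$, which is independent of $c$. As $a$ was arbitrary, $\psi_t \in D$. So the modes preserve $D$, and (\ref{trunc}) gives the required truncation. Moreover, by (\ref{YD}),
\[
(Y^D(a,z)\psi_t)(c) = \sigma \, \iota_{z=0} f_t, \qquad \text{where } \sigma = p(a,\psi) \, p(b,\psi).
\]
Summing over $t$ and multiplying by $(z-w)^K$, we arrive at
\begin{align} \label{key}
(z-w)^K \big( Y^D(a,z) Y^D(b,w) \psi \big)(c) = \sigma \cdot \big( \text{the expansion of $e$ at $z = w = 0$} \big).
\end{align}

\emph{Step 3: the Borcherds identity.} By (\ref{E}), exchanging $(a,z)$ with $(b,w)$ multiplies $e$ by $p(a,b)$. So (\ref{key}) gives (\ref{loc}) in $D$.

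The function $e$ has no pole along $z = w$, so the operation $\partial_z^{(j)}|_{z=w}$ commutes with its expansions at $(1,1)$ and at $(0,0)$. Put $h(w) = \partial_z^{(j)} e|_{z=w}$. By (\ref{nth}) in $V$,
\[
\iota_{w=1} h = \psi(Y(a_{(K-1-j)}b, y)c).
\]
By (\ref{YD}), therefore, $(Y^D(a_{(K-1-j)}b, w)\psi)(c) = \sigma \, \iota_{w=0} h$. Comparison with (\ref{key}) gives (\ref{nth}) in $D$, and Lemma \ref{crit} finishes the proof.
\end{proof}

\begin{lemma} \label{detect}
Let $\psi \in V^*$ have definite parity, and suppose it vanishes on $J_P$ and on $V\langle m \rangle$ for all $m \notin \Z$. Then $\psi$ is a vector of $D$ of height at most $P$, and
\[
(a_0 \psi)(\vac) = \pm \psi(a) \qquad \text{for all } a \in V_\G,
\]
the sign depending only on the parity of $\psi$.
\end{lemma}

\begin{proof}
By (\ref{deep}) and the hypothesis, $\psi(a_{[n]}c) = 0$ for all $c$ and all $n \leq N_a$. This is the condition of Definition \ref{Ddef} with the pair $(\xi_a, -N_a-2)$. By (\ref{trunc}), $a_m \psi \neq 0$ implies $m \leq \xi_a - \D_a = P_a - 1 \leq P$.

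Let $a \in V_\G$ be homogeneous. The series $\psi(Y(a,x)\vac) = \psi(e^{xT}a)$ is killed by $(1+x)\partial_x + \D_a$, because $\psi((T+H)e^{xT}a) = 0$. So it equals $(1+x)^{-\D_a}\psi(a)$, and
\[
(Y^D(a,z)\psi)(\vac) = p(a,\psi) \, z^{-\D_a} \psi(a).
\]
Finally, $\psi(a) = 0$ unless $a$ and $\psi$ have the same parity.
\end{proof}

\subsection{Associativity and the unit} \label{assoc}

We construct the module freely generated by a vector of degree $P$. Let $F$ be the free associative algebra on $\bigoplus_{m \in \R} V\langle m \rangle$, and write $a_m$ for the copy of $a$ in the summand indexed by $m$. Give the word $a^1_{m_1} \cdots a^s_{m_s}$ the degree $P - \sum m_i$. Divide $F$ by the left ideal generated by the words of negative degree. On the resulting $\R_+$-graded $F$-module, each side of (\ref{conbor}) acts on each vector by a finite sum. Divide further by the graded submodule generated by the relations (\ref{conbor}) and $\vac_m = \delta_{m,0}$, applied to all vectors. We obtain $Q^P \in \perep(V)$, generated by the image $u \in Q^P_P$ of $1$.

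Suppose $v$ is a vector of height at most $P$ in any twisted module $M$. The words of negative degree kill $v$, by Lemma \ref{easy}(a), and the other relations hold in $M$. Hence
\begin{align} \label{univ}
tu \mapsto tv \quad (t \in F) \qquad \text{is a well-defined map } Q^P \to M.
\end{align}

\begin{thm} \label{algebra}
The map $a \mapsto a_0 u$ induces an isomorphism $V_\G / J_P \to Q^P_P$. The subspace $J_P$ is a two-sided ideal of $(V_\G, *_P)$, and $\zhu_{P,\G}(V)$ is an associative algebra (possibly zero) with unit $[\vac]$.
\end{thm}

\begin{proof}
By Lemma \ref{easy}(a) and (b), the map is onto and kills $J_P$. Suppose $a_0 u = 0$. By (\ref{univ}), $a_0 \psi = 0$ for each $\psi$ as in Lemma \ref{detect}, and so $\psi(a) = 0$. These functionals separate the points of $V_\G / J_P$, so $a \in J_P$.

It follows that the map $V_\G \to \en Q^P_P$, $a \mapsto a_0$, has kernel exactly $J_P$. It sends $\vac$ to the identity, and by Lemma \ref{easy}(c) it sends $*_P$ to composition.
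\end{proof}

\section{Homomorphisms between the levels} \label{maps}

\begin{cor} \label{tower}
For $0 \leq R \leq P$, the identity of $V_\G$ induces a surjective algebra homomorphism $\zhu_{P,\G}(V) \to \zhu_{R,\G}(V)$.
\end{cor}

\begin{proof}
The generator $u$ of $Q^R$ has height at most $R$, hence at most $P$. By Lemma \ref{easy}, $c_0 u = 0$ for $c \in J_P$, and $(a *_P b)_0 u = a_0 b_0 u = (a *_R b)_0 u$. Now apply Theorem \ref{algebra} at level $R$.
\end{proof}

\section{Representation theory}

Throughout this section we abbreviate $A_P = \zhu_{P,\G}(V)$.

\subsection{Restriction and induction} \label{functors}

For $M \in \perep(V)$, Lemma \ref{easy} makes $\Omega_P(M) = M_P$ an $A_P$-module, with $[a]$ acting as $a_0$. This defines a functor $\Omega_P : \perep(V) \to \rep(A_P)$. By Lemma \ref{easy}(a),
\begin{align} \label{gen}
(VN)_P = N \qquad \text{for each $A_P$-submodule } N \subseteq M_P.
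\end{align}

Apply (\ref{univ}) to $v = a_0 u \in Q^P_P$. We see that $(tu) \cdot [a] = t a_0 u$ is well defined. By Lemma \ref{easy}(c) it is a right action of $A_P$ on $Q^P$, and it preserves degrees and commutes with the modes. Theorem \ref{algebra} identifies $Q^P_P$ with the regular bimodule $A_P$.

\begin{defn}
For $N \in \rep(A_P)$ let
\[
M^P(N) = Q^P \otimes_{A_P} N, \qquad L^P(N) = M^P(N) / I,
\]
where $I$ is the sum of all submodules of $M^P(N)$ whose degree $P$ piece is zero.
\end{defn}

Both are functors $\rep(A_P) \to \perep(V)$, because the image of a submodule with zero degree $P$ piece is another such submodule. Moreover
\begin{align} \label{piece}
L^P(N)_P = M^P(N)_P = A_P \otimes_{A_P} N = N.
\end{align}
By (\ref{univ}), any $A_P$-homomorphism $\phi : N \to M_P$ extends uniquely to a morphism $M^P(N) \to M$, namely $tu \otimes n \mapsto t\phi(n)$. The module $M^P(N)$ of \cite{vE}, which is given by generators and relations, has the same universal property. So our $M^P$ and $L^P$ are the functors of that paper.

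\subsection{The correspondence} \label{props}

A module $M \in \perep(V)$ is \emph{$P$-irreducible} if $M = V M_P$ and every nonzero submodule has a nonzero piece of degree $P$. It is \emph{normalized} if $M_0 \neq 0$. For $P > 0$, an $A_P$-module is \emph{$P$-founded} if it factors through no $A_R$ with $R < P$.

\begin{thm} \label{main}
Let $P \in \R_+$.
\begin{itemize}
\item[(a)] $\Omega_P \circ M^P$ and $\Omega_P \circ L^P$ are isomorphic to the identity functor of $\rep(A_P)$.
\item[(b)] $\Omega_P$ and $L^P$ are inverse equivalences between the full subcategory of $P$-irreducible modules in $\perep(V)$ and $\rep(A_P)$.
\item[(c)] They induce a bijection between the isomorphism classes of irreducible $M \in \perep(V)$ with $M_P \neq 0$ and those of irreducible $A_P$-modules.
\item[(d)] For $0 \leq R \leq P$, an $A_P$-module $N$ factors through $A_R$ if and only if $L^P(N)_j = 0$ for all $j < P-R$. In particular, if $P > 0$ and $\Gb$ is discrete, then the $P$-founded $A_P$-modules correspond to the normalized $P$-irreducible modules.
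\end{itemize}
\end{thm}

\begin{proof}
(a) This is (\ref{piece}).

(b) By construction $L^P(N)$ is $P$-irreducible. If $M$ is $P$-irreducible, the natural map $M^P(M_P) \to M$ is onto, and is bijective in degree $P$. So its kernel lies in $I$. The image of $I$ has zero degree $P$ piece, hence is zero. Thus $L^P(M_P) \cong M$, naturally in $M$.

(c) An irreducible $M$ with $M_P \neq 0$ is $P$-irreducible, and $M_P$ is irreducible by (\ref{gen}). Conversely let $N$ be irreducible. A nonzero submodule of $L^P(N)$ meets $N$, so it contains $N$, so it is all of $L^P(N)$.

(d) If the pieces of degree less than $P-R$ vanish, lower all degrees by $P-R$. Then $N$ is the degree $R$ piece of a positive energy module, so its action factors through $A_R$. Conversely, suppose $N$ is an $A_R$-module. Raising the degrees of $L^R(N)$ by $P-R$ gives a $P$-irreducible module whose degree $P$ piece is $N$, and by (b) this is $L^P(N)$.

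It follows that $N$ is $P$-founded if and only if the degrees occurring in $L^P(N)$ have infimum $0$. These degrees lie in $P + \Gb$, so the infimum is attained when $\Gb$ is discrete.
\end{proof}

Parts (a) and (b) are the first three assertions of \cite[Theorem 4.8]{vE}. The fourth assertion is the last sentence of (d) without the hypothesis on $\Gb$. (For integer $P$, the main text of \cite{vE} tests foundedness against $R = P-1$ only. By (d) this is the same condition when $\Gb = \Z$.) Some hypothesis is necessary, whichever definition is used.

\begin{exmp} \label{dense}
Let $V$ be generated by pairs of charged free fermions $\phi^i, \bar{\phi}^i$ of weight $\frac{1}{2}$, for $i \geq 1$. Grade $V$ so that their classes $[\eps]$ are $[2^{-i}]$ and $[-2^{-i}]$. Consider the twisted Fock module $M$ whose generating vector is killed by the modes $\bar{\phi}^i_{-2^{-i}}$, and by all positive modes of the fermions except the $\phi^i_{2^{-i}}$. Place this vector in degree $1$. Then $M$ is irreducible. Since $\sum 2^{-i} = 1$, its degrees are positive with infimum $0$. So $M_1$ is $1$-founded, but $M = L^1(M_1)$ is not normalized.
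\end{exmp}

\subsection{Rationality} \label{ratsec}

Following \cite{vE}, we call $V$ \emph{$(\G, H)$-rational} if three conditions hold. Every object of $\perep(V)$ is a direct sum of irreducible ones; there are finitely many irreducible ones up to isomorphism and degree shift; and their graded pieces are finite dimensional.

We say that $V$ is \emph{conformal of central charge $c$} if $H = L_0$ for a Virasoro element of degree $[0]$ and central charge $c$. We shall also need the following condition.
\begin{itemize}
\item[(S)] If $M \in \perep(V)$ is generated by a vector of degree $j$ and definite parity, then every nonzero submodule of $M$ has a nonzero piece in some degree belonging to $j + \Z$.
\end{itemize}

\begin{thm} \label{rational}
\leavevmode
\begin{itemize}
\item[(a)] If $V$ is $(\G,H)$-rational, then every $A_P$ is finite dimensional and semisimple, and (S) holds.
\item[(b)] Let $V$ be conformal of central charge $c \neq 0$. If $A_p$ is finite dimensional and semisimple for all $p \in \Z_+$, and (S) holds, then $V$ is $(\G,H)$-rational.
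\item[(c)] Condition (S) holds if $\Gb = \Z$, and it holds if $V$ is simple.
\end{itemize}
\end{thm}

\begin{proof}
(a) Decompose $Q^P$ into irreducible modules. By Theorem \ref{main}(c), $A_P = Q^P_P$ is a direct sum of finite dimensional irreducible $A_P$-modules. The sum is finite because $A_P$ is cyclic. As for (S), a nonzero submodule of $M$ is a direct summand, and the generator has nonzero projection to it.

(b) By Corollary \ref{tower}, every $A_P$ is finite dimensional and semisimple. Any irreducible module can be shifted so that $M_1 \neq 0$. So Theorem \ref{main}(c) gives both finiteness conditions, and it remains to prove complete reducibility.

Let $M \in \perep(V)$ and $0 \neq v \in M_j$. For integers $n > j$,
\[
L_n L_{-n} v = n \left( 2 L_0 + \tfrac{c}{12}(n^2 - 1) \right) v.
\]
Since $c \neq 0$, this vanishes for at most one such $n$. Therefore
\begin{align} \label{grow}
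M_j \neq 0 \quad \text{implies} \quad M_{j+n} \neq 0 \text{ for all large integers } n.
\end{align}

Each $M_j$ is a sum of irreducible $A_j$-modules $N$, so it suffices to show that $W = VN$ is irreducible for each such $N$. By (\ref{gen}), $W_j = N$. So the proper submodules of $W$ are those with zero degree $j$ piece, and their sum $I$ is proper. Suppose $I \neq 0$. By (S) and (\ref{grow}) there is $P \in j + \Z$ such that $I_P$ and $(W/I)_P$ are both nonzero. Write $W_P = I_P \oplus N'$ as $A_P$-modules. Then $VN' \not\subseteq I$, so $VN' = W$. Now (\ref{gen}) gives $W_P = N'$, contradicting $I_P \neq 0$.

(c) The degrees of the module $M$ in (S) lie in $j + \Gb$, which settles the case $\Gb = \Z$. Let $V$ be simple. Let $\Sigma \subseteq \R/\Z$ be the monoid generated by the classes $[m]$ with $V\langle m \rangle \neq 0$. For any such $m$, the spaces $V\langle m' \rangle$ with $[m'] \in [m] + \Sigma$ span a nonzero ideal, which must contain $\vac$. So $-[m] \in \Sigma$, and thus $\Sigma = \Gb/\Z$.

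Let $v$ be a nonzero vector of definite degree and parity in a submodule $M'$. By (\ref{loc}) and (\ref{nth}), the homogeneous $b$ with $Y^M(b,z)v = 0$ span an ideal. It does not contain $\vac$, so it is zero. Hence the set of degrees of $M'$, taken modulo $\Z$, is stable under subtraction of $[\eps_b]$ for every nonzero homogeneous $b$. It is therefore stable under $\Sigma$, and so it contains $[j]$.
\end{proof}

Part (a) contains \cite[Proposition 4.9]{vE}. In \cite[Theorem 4.11]{vE}, part (b) is asserted without condition (S), for $V$ with non-negative weights. The argument there needs (\ref{grow}) for all large real degrees, whereas it holds only along cosets of $\Z$. We have removed the assumption on the weights, but (S) cannot be removed.

\begin{exmp} \label{squarezero}
Let $V^0 \oplus V^1$ be the vertex algebra of one neutral free fermion, split by parity. Thus $V^0$ is the simple Virasoro vertex algebra of central charge $\frac{1}{2}$, and $V^1$ has weights in $\frac{1}{2} + \Z_+$. Multiply all products of two odd elements by $t^2$. For $t \neq 0$ the result is isomorphic to the original. The axioms are polynomial in $t$, so $t = 0$ also gives a vertex algebra $V$. It is conformal of central charge $\frac{1}{2}$ and has non-negative weights.

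Take $\G = \Z$. Then $V_\G = V^0$, and products of odd elements contribute nothing to $J_P$. So $V$ and $V^0$ have the same Zhu algebras at every level. These are finite dimensional and semisimple, by Theorem \ref{rational}(a), because $V^0$ is rational \cite{DMZ}, \cite{Wang}.

However, $V$ itself belongs to $\perep(V)$, and its submodule $V^1$ has no complement. Indeed a complement would contain $V_0 = \C\vac$, which generates $V$. So $V$ is not $(\G,H)$-rational.
\end{exmp}

\end{document}
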